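# A short proof that relative maps to $\mathbf P^1$ give tautological classes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Faber and Pandharipande proved that all relative Gromov–Witten classes of $\mathbf P^1$ push forward to tautological classes on the moduli space of curves. Their proof derives systems of localization relations and then shows, by a long combinatorial argument, that the systems are nonsingular. We choose a different insertion, for which the class to be computed occurs with coefficient $1$ and every other term is known by induction. This proves the full theorem with no linear system to solve.

## 1. Introduction

### 1.1 The theorem

We work over $\mathbb C$, with rational Chow groups. The tautological rings $R^*(\overline M_{g,n})$ form the smallest system of $\mathbb Q$-subalgebras of the Chow rings closed under push-forward by forgetful and gluing maps. They contain the $\psi$ classes and the Hodge classes $\lambda_i$ [Mu]. They also contain the pull-backs of $\psi$ classes by forgetful maps, which differ from $\psi$ classes by boundary divisors. A class on a product of moduli spaces of curves is *tautological* if it is a sum of exterior products of tautological classes.

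Fix a degree $d\ge1$. We consider relative maps $f:C\to(T,q_1,\dots,q_m)$ of degree $d$, where $T$ is a nodal curve of genus $0$ and $C$ may be disconnected. A *type* $\tau$ specifies:

- the genus $g_c$ and the positive degree of each connected component $c$ of $C$;
- a set $P$ of ordinary markings, distributed among the components;
- for each $q_j$, the labelled points of $f^{-1}(q_j)$, with their multiplicities and components.

Write $m(\tau)=m$, let $g(\tau)=1+\sum_c(g_c-1)$ be the arithmetic genus of $C$, and let $N(\tau)$ be the total number of markings on $C$, ordinary and relative.

There are two moduli spaces of stable relative maps of type $\tau$, both proper and carrying virtual classes ([Li]; we follow the conventions of [FP, §§0.2, 1.2]). The points $q_j$ are free to move in both.

- In the *unparameterized*, or *rubber*, space $\overline M_\tau$, defined for $m\ge2$, maps are taken up to isomorphism of the pointed target.
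- In the *parameterized* space $\overline M^\dagger_\tau$, defined for $m\ge1$, the target comes with a map $T\to\mathbf P^1$ that is an isomorphism on one component and contracts the others. This gives evaluation maps $\mathrm{ev}_p$ and $\mathrm{ev}_{q_j}$ to $\mathbf P^1$.

Both spaces have cotangent line classes $\psi_p$ on $C$, for $p\in P$, and $\psi_{q_j}$ on $T$. Stabilizing $C$ gives a map $\rho$ from either space to
$$B_\tau=\prod_c\overline M_{g_c,N_c},$$
where $N_c$ is the set of all markings on $c$. We read $\overline M_{0,1}$ and $\overline M_{0,2}$ as points.

**Theorem** (Faber–Pandharipande [FP, Theorems 1 and 2]).

(i) *If $\gamma$ is a product of classes $\psi_p$, $\psi_{q_j}$ and pull-backs by evaluation maps, then $\rho_*(\gamma\cap[\overline M^\dagger_\tau]^{vir})$ is tautological.*

(ii) *If $\gamma$ is a product of classes $\psi_p$ and $\psi_{q_j}$, then $\rho_*(\gamma\cap[\overline M_\tau]^{vir})$ is tautological.*

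Spaces of admissible covers of $\mathbf P^1$ are special cases of $\overline M_\tau$. So (ii) includes the statement that Hurwitz cycles are tautological.

### 1.2 Previous proofs

To my knowledge, the original proof is the only one in the literature that covers the whole theorem. It localizes monomial insertions on parameterized spaces and obtains linear systems indexed by partially ordered partitions. Section 3 of [FP] proves their nonsingularity, using an auxiliary matrix and an analysis of a triple sum through four binomial identities. The unknowns are classes in which some relative markings have been forgotten, and an inner induction restores these markings one at a time.

Several special cases have other proofs, which give further information and use more machinery.

- For $m=2$, Janda, Pandharipande, Pixton and Zvonkine [JPPZ] proved Pixton's formula for the double ramification cycle by localization on an orbifold $\mathbf P^1$. Fan, Wu and You [FWY] extended their comparison of rubber and Hurwitz–Hodge classes.
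- Logarithmic methods treat toric pairs [RU, MR]. For $\mathbf P^1$ this means at most two relative points.
- Benirschke [B] reproved the case of Hurwitz cycles, using blow-ups of the space of multi-scale differentials.
- Nesterov and Schimpf [NS] related Gromov–Witten and Hurwitz cycles by wall-crossing, and reproved the hyperelliptic case.

### 1.3 What is new

We keep the framework of [FP]: localize on a parameterized space with one target point fewer, and induct. The new ingredient is the insertion $\Theta$ of equation (2). On the fixed loci that give rise to the linear systems of [FP], it restricts to a product of falling factorials, whose zeros remove the unwanted terms.

The result is the recursion (3), which expresses each rubber class directly through classes of smaller types. The linear systems, the nonsingularity proof and the inner induction all disappear. Genus $0$ needs no separate treatment, and one relation handles all powers of the cotangent class at the last target point.

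Apart from the standard facts in §1.1, the only input is the relative virtual localization formula, which [FP] also takes as given. None of the lemmas of [FP] is used.

The form of $\Theta$ has two sources. The factors $\mathrm{ev}^*[\infty]+j\psi$ are Gathmann's tangency conditions [Ga]. The diagonal corrections are those in the Chern classes of multi-point jet bundles, as used by Faber [F]. The role of $\Theta$ in isolating one rubber term is analogous to that of the orbifold point in [JPPZ].

## 2. The localization formula

We recall virtual localization [GP] for relative maps [GV, Theorem 3.6], in the form with moving target points recorded in [FP, §1.3].

Let $\mathbb C^*$ act on $\mathbf P^1$ with tangent weights $w_0=t$ at $0$ and $w_\infty=-t$ at $\infty$. For $s\in\{0,\infty\}$, the equivariant class $[s]$ restricts to $w_s$ at $s$ and to $0$ at the other fixed point.

Let $\sigma$ be a type. The fixed loci of $\overline M^\dagger_\sigma$ are indexed by finitely many decorated bipartite graphs $\Gamma$.

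- The *edges* $e\in E$ are the components of $C$ that dominate $\mathbf P^1$. They are covers $z\mapsto z^{b_e}$, and $\sum_e b_e=d$.
- The *vertices* $v$ are the connected components of the preimages in $C$ of $0$ and $\infty$. Each has a genus $g_v$, a nonempty set of edges $E_v$, and a set of ordinary markings $P_v$.

The graph also records the positions of the $q_j$ and of the relative markings. Each side $s\in\{0,\infty\}$ is of one of three kinds, and determines a space $F_s$ and a class $K_s$. Put $w=w_s$.

**Rubber side.** The target has extra components over $s$. Then $F_s=\overline M_{\tau_s}$, where $\tau_s$ is the type of the part of the map lying over $s$. Its target points are the $q_j$ over $s$ and the attaching point $*$, which has profile $(b_e)_{e\in E}$. We call $\tau_s$ a *rubber type of $\Gamma$*. Here
$$K_s=\frac{\prod_e b_e}{w\,(w-\psi_*)}.$$
The numerator is the gluing multiplicity. The factors in the denominator come from moving and from smoothing the target node.

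**Degenerate side.** The target has no extra components over $s$, and one $q_j$ sits at $s$. No ordinary marking lies over $s$. Then $F_s$ is a point and $K_s=1/w$.

**Absolute side.** No $q_j$, and hence no extra component, lies over $s$. With $v$ running over the vertices over $s$,
$$F_s=\prod_v\overline M_{g_v,\,E_v\sqcup P_v},\qquad 
K_s=\prod_e\frac{b_e^{\,b_e}}{b_e!\,w^{b_e}}\ \prod_v w^{|E_v|-1}V_v .$$
For a stable vertex,
$$V_v=\frac{\sum_i(-1)^i\lambda_i\,w^{g_v-i}}{\prod_{e\in E_v}(w/b_e-\psi_e)}.$$
For the unstable vertices, $V_v$ equals $w/b_e$ (one edge, no marking), $1$ (one edge, one marking), or $(w/b_e+w/b_{e'})^{-1}$ (two edges, no marking).

Let $[F_s]$ be the virtual class on a rubber side and the fundamental class otherwise. Let $\iota_\Gamma:F_0\times F_\infty\to\overline M^\dagger_\sigma$ be the natural map. For an equivariant class $\Omega$ on $\overline M^\dagger_\sigma$, set
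$$\mathrm{Cont}_\Gamma(\Omega)=\frac{(\rho\circ\iota_\Gamma)_*\big(\iota_\Gamma^*\Omega\cdot K_0K_\infty\cap([F_0]\times[F_\infty])\big)}{|\mathrm{Aut}\,\Gamma|\,\prod_e b_e}\ \in\ A_*(B_\sigma)[t,t^{-1}].$$
The localization formula says that
$$\sum_\Gamma\mathrm{Cont}_\Gamma(\Omega)=\rho_*\big(\Omega\cap[\overline M^\dagger_\sigma]^{vir}\big)\ \in\ A_*(B_\sigma)[t].\tag{1}$$
The right side is the equivariant push-forward. It is a polynomial in $t$ because $\rho$ is proper and $\mathbb C^*$ acts trivially on $B_\sigma$. Its constant term is the ordinary push-forward.

## 3. Proof of the theorem

### 3.1 Descendants

We allow slightly more insertions than the theorem requires. Let $S$ be a set of ordinary markings and let $p\in S$. On either kind of moduli space, let $\psi_{p,S}$ be the pull-back of $\psi_p$ by the morphism that forgets the ordinary markings outside $S$. Taking $S$ to be all ordinary markings gives $\psi_p$ itself.

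A *descendant* is a polynomial in the classes $\psi_{p,S}$ and $\psi_{q_j}$. On a parameterized space these classes have canonical equivariant lifts. Call a type $\tau$ with $m(\tau)\ge2$ *good* if $\rho_*(\gamma\cap[\overline M_\tau]^{vir})$ is tautological for every descendant $\gamma$.

The class $\psi_{q_j}$ restricts to $\psi_{q_j}$ on a rubber side and to $-w_s$ on a degenerate side $s$. The classes $\psi_{p,S}$ restrict as follows.

**Lemma 1.** *Let $p$ lie over $s$ in the graph $\Gamma$.*

(a) *If $s$ is a rubber side with set of ordinary markings $P_s$, then $\iota_\Gamma^*\psi_{p,S}=\psi_{p,\,S\cap P_s}$.*

(b) *If $s$ is an absolute side and $p\in P_v$, then $\iota_\Gamma^*\psi_{p,S}$ is the pull-back of $\psi_p$ from $\overline M_{g_v,\,E_v\sqcup(S\cap P_v)}$, provided that this space is in the stable range. Otherwise $g_v=0$, $E_v=\{e\}$, $S\cap P_v=\{p\}$, and $\iota_\Gamma^*\psi_{p,S}=-w_s/b_e$.*

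*Proof.* The forgetful morphism is equivariant and never contracts an edge, so it acts separately on the two sides of a fixed map. A rubber side containing $p$ survives, and on it the morphism is the forgetful morphism of $\overline M_{\tau_s}$. At an absolute vertex it is the forgetful morphism of stable curves, except in the unstable case, where $p$ becomes the end point of the edge $e$. The torus acts trivially on the components lying over $s$, and with weight $w_s/b_e$ on the tangent line of $e$ at that end point. ∎

**Lemma 2.** *Let $\Omega$ be a polynomial in descendants and in pull-backs of $[0]$ and $[\infty]$ by evaluation maps. If every rubber type of $\Gamma$ is good, then every coefficient of $\mathrm{Cont}_\Gamma(\Omega)$ is tautological.*

*Proof.* Expand $\iota_\Gamma^*\Omega\cdot K_0K_\infty$ in powers of $t$. By Lemma 1 and the formulas for $K_s$, each coefficient is a sum of exterior products of descendants on the rubber factors and tautological classes on the other factors.

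The map $\rho\circ\iota_\Gamma$ factors in two steps. The first applies $\rho$ to the rubber factors, and gives tautological classes by hypothesis. The second joins the resulting curves along the edges and stabilizes. It forgets the attaching point of each edge that ends in an unmarked genus $0$ vertex with no other edge, and glues along the remaining edges, contracting rational components with only two special points. It is therefore a composite of forgetful and gluing maps, and preserves tautological classes. ∎

### 3.2 The insertion

Let $\tau$ be a type with $m\ge2$ target points and $\overline M_\tau\neq\emptyset$. Let $P$ be its set of ordinary markings. Let $x_1,\dots,x_\ell$ be the markings over $q_m$, with multiplicities $a_1,\dots,a_\ell$, so that $\sum_i a_i=d$.

Form a type $\sigma$ by deleting $q_m$ and declaring the $x_i$ to be ordinary markings. Then $B_\sigma=B_\tau$. On $\overline M^\dagger_\sigma$ define the equivariant classes
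$$\omega_i=\psi_{x_i,\{x_i\}},\qquad \Delta_{ik}=\psi_{x_i,\{x_i,x_k\}}-\omega_i\quad(k<i),$$
and
$$\Theta=\prod_{i=1}^{\ell}\ \prod_{j=0}^{a_i-1}\Big(\mathrm{ev}_{x_i}^*[\infty]+j\,\omega_i-\sum_{k<i}a_k\Delta_{ik}\Big).\tag{2}$$

As motivation, think of $\Delta_{ik}$ as the diagonal $x_i=x_k$. Then (2) is the usual product for the Euler class of the bundle with fibre $H^0(D,f^*\mathcal O(\infty)|_D)$, where $D=\sum a_ix_i$. It expresses the condition $f^*(\infty)\ge D$. The proof uses only the formula (2).

**Lemma 3.** *Let $\Gamma$ be a graph for $\overline M^\dagger_\sigma$.*

(a) *If some $x_i$ lies over $0$, then $\iota_\Gamma^*\Theta=0$.*

(b) *Suppose that the side $\infty$ is absolute and carries all the $x_i$, and that each of its vertices has genus $0$ and one edge. Let $a(e)$ be the sum of the $a_i$ for which $x_i$ lies on the vertex of $e$ over $\infty$. Then $\iota_\Gamma^*\Theta=0$ unless $a(e)=b_e$ for every edge $e$. In that case*
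$$\iota_\Gamma^*\Theta=\prod_e \frac{b_e!\,(-t)^{b_e}}{b_e^{\,b_e}}.$$

*Proof.* (a) Take the least $i$ with $x_i$ over $0$. For $k<i$ the marking $x_k$ lies over $\infty$, so $\Delta_{ik}$ restricts to $0$ by Lemma 1. The class $\mathrm{ev}_{x_i}^*[\infty]$ also restricts to $0$. Hence the factor of (2) with this $i$ and $j=0$ vanishes.

(b) Let $x_i$ lie on the vertex $v$ of the edge $e$. By Lemma 1(b), $\omega_i$ restricts to $t/b_e$. If $x_k\notin P_v$, then $\Delta_{ik}$ restricts to $0$. If $x_k\in P_v$, then $\psi_{x_i,\{x_i,x_k\}}$ restricts to a pull-back from the point $\overline M_{0,3}$, so $\Delta_{ik}$ restricts to $-t/b_e$. The factor $(i,j)$ of (2) therefore restricts to
$$\frac{t}{b_e}\,(h-b_e),\qquad\text{where}\quad h=j+\sum_{k<i,\ x_k\in P_v}a_k .$$
As $(i,j)$ runs over the pairs with $x_i\in P_v$, the integer $h$ takes each of the values $0,1,\dots,a(e)-1$ exactly once. Hence
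$$\iota_\Gamma^*\Theta=\prod_e\ \prod_{h=0}^{a(e)-1}\frac{t}{b_e}\,(h-b_e).$$
This vanishes unless $a(e)\le b_e$ for all $e$. Since $\sum_e a(e)=d=\sum_e b_e$, these inequalities force $a(e)=b_e$ for all $e$. The product then has the stated value. ∎

### 3.3 The induction

Order types lexicographically by the triple
$$\big(m(\tau),\ g(\tau),\ N(\tau)\big).$$
A domain has at most $d$ connected components, so $g(\tau)\ge1-d$. There is therefore no infinite decreasing sequence of types.

Keep the notation of §3.2. Let $\gamma$ be a descendant on $\overline M_\tau$ written as a polynomial in the $\psi_{p,S}$ with $S\subset P$ and the $\psi_{q_j}$ with $j<m$. The same polynomial defines a class on $\overline M^\dagger_\sigma$. Put
$$\Omega=\gamma\cdot\mathrm{ev}_{q_1}^*[0]\cdot\Theta .$$

Let $\Gamma_\tau$ be the following graph. The side $0$ is rubber of type $\tau$, with $q_m$ as attaching point. The side $\infty$ is absolute. There are $\ell$ edges, and the $i$-th has degree $a_i$ and ends over $\infty$ at the marked point $x_i$.

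**Proposition 4.**

(a) $\displaystyle \mathrm{Cont}_{\Gamma_\tau}(\Omega)=\rho_*\Big(\frac{\gamma}{t-\psi_{q_m}}\cap[\overline M_\tau]^{vir}\Big).$

(b) *If $\Gamma\ne\Gamma_\tau$ and $\iota_\Gamma^*\Omega\neq0$, then every rubber type of $\Gamma$ is smaller than $\tau$.*

*Proof.* (a) The graph $\Gamma_\tau$ has no nontrivial automorphisms, and $F_\infty$ is a point. Stabilization contracts the $i$-th edge and puts $x_i$ at its attaching point, so $\rho\circ\iota_{\Gamma_\tau}$ is the map $\rho:\overline M_\tau\to B_\tau$. By Lemma 1(a), $\gamma$ restricts to $\gamma$. The formulas of §2 and Lemma 3(b) give
$$\frac{K_0\cdot\iota_{\Gamma_\tau}^*\mathrm{ev}_{q_1}^*[0]}{\prod_i a_i}=\frac1{t-\psi_{q_m}},\qquad K_\infty\cdot\iota_{\Gamma_\tau}^*\Theta=1 .$$

(b) Since $\iota_\Gamma^*\Omega\ne0$, the point $q_1$ lies over $0$, and by Lemma 3(a) all the $x_i$ lie over $\infty$.

Suppose that some $q_j$ lies over $\infty$. Then each side carries at most $m-2$ of the points $q_1,\dots,q_{m-1}$. Counting the attaching point, each rubber type has at most $m-1$ target points, and so is smaller than $\tau$.

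Otherwise the side $\infty$ is absolute. If the side $0$ is degenerate, there is nothing to prove. So let it be rubber of type $\tau_0$; then $m(\tau_0)=m$. The domain is obtained from its part over $0$ by attaching, for each vertex $v$ over $\infty$, a connected curve of genus $g_v$ at $|E_v|$ nodes. Thus
$$g(\tau)-g(\tau_0)=\sum_{v\text{ over }\infty}\big(g_v+|E_v|-1\big).$$
Every summand is nonnegative, and we are done if one is positive.

If all summands vanish, Lemma 3(b) applies and gives $a(e)=b_e>0$ for every $e$. So each vertex over $\infty$ carries some $x_i$, and $|E|\le\ell$. Therefore
$$N(\tau)-N(\tau_0)=(\ell-|E|)+\#\{p\in P: p\text{ lies over }\infty\}\ \ge\ 0 .$$
Equality means that all of $P$ lies over $0$, and that each $x_i$ is alone at the end of an edge of degree $a_i$. That is the excluded graph $\Gamma_\tau$. Hence $N(\tau_0)<N(\tau)$. ∎

*Proof of the theorem.* We show by induction that every type with $m\ge2$ is good. Let $\tau$ be such a type, and assume that all smaller ones are good. We may suppose that $\overline M_\tau\ne\emptyset$. Take $\gamma$ and $\Omega$ as above.

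For $r\ge0$, the coefficient of $t^{-r-1}$ in (1) is zero. By Proposition 4(a), this says that
$$\boxed{\ \rho_*\big(\gamma\,\psi_{q_m}^{\,r}\cap[\overline M_\tau]^{vir}\big)=-\sum_{\Gamma\neq\Gamma_\tau}\mathrm{Coeff}_{t^{-r-1}}\ \mathrm{Cont}_\Gamma(\Omega).\ }\tag{3}$$
By Proposition 4(b), the induction hypothesis and Lemma 2, the right side is tautological. The classes $\gamma\,\psi_{q_m}^r$ span all descendants, so $\tau$ is good. This proves (ii).

For (i), note that $A^*(\mathbf P^1)$ is spanned by $1$ and the point class. So the given class has an equivariant lift of the kind allowed in Lemma 2. Since all types are good, every term on the left of (1) has tautological coefficients. Taking the constant term proves (i). ∎

Like the original proof, this one is effective. Equation (3) computes each class from finitely many classes of smaller types, together with $\psi$ and $\lambda$ classes.

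## 4. An example

The following check is not needed for the proof. Take a connected domain of genus $1$, with $d=2$, $m=2$ and $P=\emptyset$. Put one marking $y$ of multiplicity $2$ over $q_1$, and markings $x_1,x_2$ of multiplicity $1$ over $q_2$. Write $\delta_I$ for the divisor in $\overline M_{1,3}$ where the markings in $I$ lie on a rational tail.

Take $\gamma=1$ and $r=0$. When both $x_i$ lie over $\infty$, the class $\Theta$ restricts to $t(t+\Delta_{21})$. Every graph $\Gamma\ne\Gamma_\tau$ not listed below is killed by $\Omega$ or contributes $O(t^{-2})$.

| Side $0$ | Edge degrees | Markings on the genus $1$ vertex over $\infty$ | Coefficient of $t^{-1}$ |
|---|---|---|---|
| degenerate | $2$ | both | $2\lambda_1+2\delta_{x_1x_2}-4\psi_y$ |
| rubber, genus $0$ | $1,1$ | both | $-\lambda_1-\delta_{x_1x_2}+\psi_y$ |
| rubber, genus $0$ | $1,1$ | one (two graphs) | $\delta_{yx_1}+\delta_{yx_2}$ |

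So (3) gives
$$\rho_*[\overline M_\tau]^{vir}=3\psi_y-\lambda_1-\delta_{x_1x_2}-\delta_{yx_1}-\delta_{yx_2}.$$
By the genus $1$ relations $\psi_i=\lambda_1+\sum_{I\ni i}\delta_I$, this equals the known double ramification cycle [JPPZ],
$$2\psi_y+\tfrac12(\psi_{x_1}+\psi_{x_2})-\tfrac12(\delta_{yx_1}+\delta_{yx_2})-2\delta_{x_1x_2}-\lambda_1 .$$
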